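\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\inte}{\operatorname{int}}
\begin{document}

\title{Global phase portrait of two coupled van der Pol oscillators with a Smale--Williams attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuznetsov's pair of alternately excited van der Pol oscillators is known to have a hyperbolic attractor inside a certain trapping region. We determine what happens in the rest of the phase space. For slow modulation, weak coupling and high frequency, we prove that every solution either tends to a Smale--Williams solenoid or ends in an exponentially small neighborhood of the rest state, where the Poincar\'e map is close to a complex H\'enon map. Further properties depend on the mean excitation $h$, which is zero in the original model. Outside a gap of width $O(1/T)$ around $h=0$, with $T$ the modulation period, the map satisfies Axiom~A and has exactly three basic sets. For small negative $h$ outside the gap, the system is globally structurally stable. For small positive $h$ outside the gap, the solenoid attracts almost every point of $\mathbb R^4$, but strong transversality fails robustly. The proofs are analytic.
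\end{abstract}

A hyperbolic attractor guarantees that chaos in its neighborhood survives perturbations of the equations \cite{Smale,KH}. It does not tell us whether a given initial state reaches that neighborhood, whether other attractors exist, or whether the system as a whole is robust. The last property requires two global conditions. Axiom~A asks that the nonwandering set be hyperbolic, with dense periodic orbits. Strong transversality asks that all stable and unstable manifolds meet transversally. By the theorem of Robbin and Robinson \cite{RR}, a diffeomorphism of a closed manifold with both properties is conjugate to every $C^1$-close one, by a homeomorphism close to the identity. These conditions concern all orbits, and they are hard to check for equations of physical origin.

Kuznetsov \cite{K} proposed a system of two oscillators and gave numerical evidence that it has a Smale--Williams attractor. Cone conditions were then tested numerically for this system \cite{KS} and for its amplitude equations \cite{KKS}. Wilczak \cite{W} gave a computer-assisted proof of hyperbolicity at one parameter point, in a narrow enclosure of the attractor. Solenoids are also known to arise at blue sky bifurcations \cite{ST}. All these results are local in phase space.

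The closest work on the global picture is that of Isaeva, Kuznetsov and Sataev \cite{IKS}. For negative mean excitation they found numerically three invariant sets: the attractor, the stable rest state, and a saddle set between them. They compared the saddle set with a Julia set, following an approximate reduction of such oscillators to a complex quadratic map \cite{IKO}. As far as we know, neither this picture nor its completeness has been proved.

In this Letter we classify all orbits in an asymptotic range of parameters. We prove the picture of \cite{IKS} there, show that it is structurally stable, and find a different one for positive mean excitation. Two ideas come from the theory of complex H\'enon maps. Small perturbations of $X\mapsto X^2$ have a solenoidal Julia set \cite{HOV}, and volume-expanding H\'enon maps have critical points on their unstable manifolds \cite{BS}. Our maps are not holomorphic, so we prove the versions that we need.

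The equations are
\begin{equation}\label{sys}
\begin{aligned}
\ddot x-(\beta_+-x^2)\dot x+\omega^2x&=\varepsilon y\sin\omega t,\\
\ddot y-(\beta_--y^2)\dot y+4\omega^2y&=\varepsilon x^2,
\end{aligned}
\qquad \beta_\pm=h\pm A\sin\frac{2\pi t}{T},
\end{equation}
with $\omega T=2\pi N$ and $N$ an integer. The model of \cite{K} is the case $h=0$, and $h$ is the mean excitation used in \cite{IKS}. The state is $p=(x,\dot x/\omega,y,\dot y/2\omega)$, and $O$ is the rest state $p=0$. The Poincar\'e map $P$ is the shift over one period, from an instant that will be chosen in the proof. The dyadic solenoid is the space of two-sided sequences of angles with $\vartheta_{n+1}=2\vartheta_n$, with the shift acting on it.

The mechanism is the following. When an oscillator becomes active, it amplifies both the signal from its partner and the remnant of its own previous burst. If the signal dominates, the phase doubles once per period, as explained in \cite{K}. The remnant can compete only at very small amplitudes, where saturation is negligible. There, each complex amplitude is a polynomial in the two preceding ones, which gives a H\'enon map.

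\begin{theorem}
Fix $A>0$ and $0<\kappa<A/2\pi$, and put $\alpha=A/2\pi-\kappa$. Let $R$ be sufficiently large and $B=\{\|p\|\le2R\}$. There are $h_0,T_0,C_0>0$ such that the following holds for
\[
T\ge T_0,\qquad |h|\le h_0,\qquad N\ge N_0(T,h),\qquad \varepsilon=\omega e^{-\kappa T}.
\]
\begin{enumerate}
\item[(i)] Every orbit enters $B$, and $P(B)\subset\inte B$. The map $P$ has a hyperbolic attractor $\Lambda$ with one-dimensional unstable manifolds, conjugate to the dyadic solenoid. Every solution either tends to $\Lambda$ or satisfies $\|p(t)\|\le e^{-\alpha T}$ for all large $t$. It tends to $\Lambda$ whenever $p(0)\in B$ and $x^2+\dot x^2/\omega^2\ge e^{-\kappa T}$ at $t=0$.
\item[(ii)] If $h\ge e^{-2\alpha T}$, the basin of $\Lambda$ is open, dense and of full Lebesgue measure in $\mathbb R^4$. If $h<0$, then $O$ is a second attractor.
\item[(iii)] If $|h|T\ge C_0$, the chain recurrent set is hyperbolic and equals $\{O\}\cup\Sigma\cup\Lambda$. Here $\Sigma$ is another dyadic solenoid, with two-dimensional stable and unstable manifolds. Thus $P$ satisfies Axiom~A and has no cycles.
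\item[(iv)] If $hT\le-C_0$, strong transversality holds and $P$ is structurally stable. That is, for every $Q$ sufficiently $C^1$-close to $P$ on $B$, there is a topological embedding $\Psi:P(B)\to B$, close to the inclusion, with $\Psi\circ P=Q\circ\Psi$.
\item[(v)] If $hT\ge C_0$, an unstable manifold of $\Sigma$ is tangent to a stable manifold of $\Lambda$. The same is true for every map sufficiently $C^1$-close to $P$ on $B$.
\end{enumerate}
\end{theorem}

We begin with large amplitudes, where the oscillations are far from harmonic and averaging does not apply.

\begin{lemma}\label{diss}
Let $|h|\le A$, $T\ge1$ and $0\le\varepsilon\le\omega$. For $\omega\ge\omega_*(A)$, all solutions of \eqref{sys} exist for all future time and satisfy $\limsup\|p(t)\|\le R_*(A)$.
\end{lemma}

\begin{proof}
Put $\nu=1/\omega$, $\varepsilon_1=\varepsilon/\omega$, $\xi=\sqrt\nu\,x$ and $\eta=\sqrt\nu\,y$. In the time $\tau=\omega t$,
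\[
\xi''+(\xi^2-\nu\beta_+)\xi'+\xi=\nu\varepsilon_1\eta\sin\tau,\qquad
\eta''+(\eta^2-\nu\beta_-)\eta'+4\eta=\sqrt\nu\,\varepsilon_1\xi^2 .
\]
Consider first one equation $Z''+(Z^2-\nu\beta)Z'+\Omega^2Z=f+g'$, with $\Omega=1$ or $2$, $|f|\le F$ and $|g|\le G$. Write it as
\[
Z'=U-Z^3/3+\nu\beta Z+g,\qquad U'=-\Omega^2Z-\nu\beta'Z+f .
\]
Let $k(U)=U^3(1+U^2)^{-4/3}$ and $D^4=Z^4+Uk$. For a small $c>0$, the function $V=(\Omega^2Z^2+U^2)/2-cZk$ is comparable to $Z^2+U^2$, and
\begin{align*}
V'={}&-\Omega^2Z^4/3-cUk+c\,(kZ^3/3+\Omega^2Z^2k_U)\\
&+(\nu\beta Z+g)(\Omega^2Z-ck)+(f-\nu\beta'Z)(U-cZk_U).
\end{align*}
We have $|k|\le C(Uk)^{1/4}$, $|k_U|\le C\min(1,(Uk)^{1/2})$ and $|U|\le C(D+D^3)$. By Young's inequality the first line is at most $-c_1D^4$. Hence
\[
V'\le-c_1D^4+C(\nu D+G)D+C(\nu D+F)(D+D^3).
\]
For small $\nu$ this gives $V'\le-c_1D^4/2$ when $D\ge CD_0$, where $D_0=\sqrt\nu+G^{1/3}+F^{1/3}+F$. So eventually $|Z|+|U|\le C(D_0+D_0^3)$. If $D_0\ge1$, the equation for $Z'$ improves the bound on $Z$. In all cases
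\begin{equation}\label{gain}
\limsup|Z|\le CD_0,\qquad \limsup|Z'|\le C(D_0+D_0^3).
\end{equation}
The same bounds hold for suprema over a finite interval, with an added constant depending on the initial data.

When $g=0$, the identity for $V'$ also gives $V'\le-c_1Z^4+C(V+f^2)$. Adding this for the two oscillators, we get $(V_1+V_2)'\le C(V_1+V_2)$ for small $\nu$. So solutions exist for all future time.

Let $L$ be the supremum of $|\xi|$ on $[0,\tau_1]$ plus a large constant, which depends on the solution but not on $\tau_1$. On this interval $|\eta|\le CL^2$ and $|U_2'|\le CL^2$, where $U_2$ is the variable $U$ of the second oscillator. For $j\ge1$ define $\eta_j$ by $\eta_j^3=3U_2(2\pi j-1)$. For $2\pi j-1\le\tau\le2\pi(j+1)$, as long as $\tau\le\tau_1$,
\[
|\eta-\eta_j|'\le-|\eta-\eta_j|^3/12+CL^2 .
\]
Thus $|\eta-\eta_j|\le CL^{2/3}$ once $\tau\ge2\pi j$. Put $g=\nu\varepsilon_1\eta_j(1-\cos\tau)$ on $[2\pi j,2\pi(j+1)]$, and $g=0$ on $[0,2\pi]$. The force on the first oscillator is then $f+g'$ with $F\le CL^{2/3}$ and $G\le CL^2$. So $L\le\mathrm{const}+CL^{2/3}$, and the solution is bounded. The same argument at large times, with $L=1+\limsup|\xi|$, gives $L\le C$.

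Finally, apply \eqref{gain} with $g=0$, knowing now that $F\le C$. The upper limits $x_*,y_*$ of $|x|,|y|$ satisfy $x_*\le C(1+y_*^{1/3})$ and $y_*\le C(1+x_*^{2/3})$. Hence $x_*,y_*\le C$ and $D_0\le C\sqrt\nu$, so \eqref{gain} bounds $\dot x/\omega$ and $\dot y/\omega$ as well.
\end{proof}

We take $R>R_*$, and it remains to study the ball $B$. Introduce complex amplitudes by
\[
x=iae^{i\omega t}+\text{c.c.},\quad \dot x=-\omega ae^{i\omega t}+\text{c.c.},\quad
y=ibe^{2i\omega t}+\text{c.c.},\quad \dot y=-2\omega be^{2i\omega t}+\text{c.c.},
\]
so that $\|p\|^2=4(|a|^2+|b|^2)$. In the time $s=2\pi t/T$ the averaged equations are
\begin{equation}\label{amp}
a'=\gamma(\beta_+-|a|^2)a+\delta b,\qquad b'=\gamma(\beta_--|b|^2)b+\delta a^2,
\end{equation}
where $\gamma=T/4\pi$ and $\delta=(T/8\pi)e^{-\kappa T}$. Fix $T$ and $h$, and let $N\to\infty$. The first-order averaging theorem \cite{SVM}, applied together with the variational equations, shows that the solution operators of \eqref{sys} converge to those of \eqref{amp} in $C^1$, on compact sets and bounded time intervals. So it suffices to prove estimates for \eqref{amp} that are stable under $C^1$ perturbation.

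Put $\lambda=\gamma A$ and $K=\delta e^{2\lambda}=(T/8\pi)e^{\alpha T}$. Both $\delta$ and $1/K$ are exponentially small in $T$. We can therefore fix $\sigma\in(0,\pi/4)$ so that, for large $T$,
\[
\delta,\ K^{-1}\le q^{1000},\qquad\text{where } q=e^{-\lambda(1-\cos\sigma)} .
\]
The section defining $P$ is $s=\pi-\sigma$, and $\bar P$ denotes the corresponding map for \eqref{amp}.

We write $f\lesssim g$, or $f=O(g)$, if $|f|\le CT^Ce^{C|h|T}g$ with $C$ depending only on $A,\kappa,R$. We write $f\approx g$ if this holds both ways. Only finitely many such factors occur. We choose $h_0\le(A/2)\sin\sigma$ and $T_0$ so that all of them are below $q^{-1/100}$.

For $S=|a|^2+|b|^2\ge R^2/8$ we have $S'\le-\gamma S^2/2$. So $B$ is forward invariant under \eqref{amp}, and after unit time $|a|,|b|<R/2$.

To treat both halves of the period at once, write \eqref{amp} as
\begin{equation}\label{half}
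u'=\gamma(\beta_--|u|^2)u+\delta v^k,\qquad v'=\gamma(\beta_+-|v|^2)v+\delta u^m .
\end{equation}
Here either $(u,v,m,k)=(b,a,1,2)$, or $(u,v,m,k)=(a,b,2,1)$ and $s$ is shifted by $\pi$. In both cases $mk=2$, and $u$ passes the excitation to $v$ near $s=0$. Let $\Gamma(s)=e^{\lambda(\cos s-1)}$, so that $\Gamma(\pm\sigma)=q$ and $\Gamma(\pi-\sigma)=\delta/(Kq)$. The linear propagator of $u$ from $s'$ to $s$ is $\approx\Gamma(s)/\Gamma(s')$, and that of $v$ is $\approx\Gamma(s')/\Gamma(s)$.

Let $d$ denote variation with respect to initial data. The cubic term and its linearization are dissipative, so
\begin{equation}\label{lin}
|u|'\le\gamma\beta_-|u|+\delta|v^k|,\qquad |du|'\le\gamma\beta_-|du|+\delta|d(v^k)| .
\end{equation}
When $u\ne0$, we also have, in terms of the relative force $j_u=\delta v^k/u$,
\begin{equation}\label{pol}
\begin{gathered}
(|u|^{-2})'=-2(\gamma\beta_-+\operatorname{Re}j_u)|u|^{-2}+2\gamma,\qquad(\arg u)'=\operatorname{Im}j_u,\\
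(d\log u)'=-2\gamma|u|^2\operatorname{Re}d\log u+dj_u .
\end{gathered}
\end{equation}
The same relations hold for $v$, with $\beta_+$ and $j_v=\delta u^m/v$.

On the section $s=-\sigma$ of \eqref{half}, use the coordinates $\ell+i\varphi=\log u$ and $\zeta=q^{1/2}v/(\delta u^m)$. Put $r=|u|$ and
\[
E_m=\{q^{-4}K^{-1-k}\le r\le R/2,\ |\zeta|\le1\}.
\]
This is the region where the signal dominates the remnant. At $s=\pi-\sigma$ the roles of $(u,m)$ and $(v,k)$ are exchanged, and we mark the new coordinates by the index 1.

\begin{lemma}\label{step}
For a point of $E_m$ and a tangent vector with $\max(|d\ell|,|d\varphi|,|d\zeta|)=1$,
\begin{gather*}
r_1\gtrsim\min(1,Kqr^m),\qquad\varphi_1=m\varphi+O(q^{1/2}),\qquad\zeta_1=O(q^{1/2}),\\
d\ell_1=\theta\,d\ell+O(q^{1/2}),\qquad d\varphi_1=m\,d\varphi+O(q^{1/2}),\qquad d\zeta_1=O(q^{1/2}),
\end{gather*}
where $0<\theta\le m$ and $\theta\lesssim(Kqr^m)^{-2}$.
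\end{lemma}

\begin{proof}
Consider first $[-\sigma,\sigma]$. As long as $|j_u|\le1$, relations \eqref{pol} and \eqref{lin} give
\[
r\Gamma\lesssim|u|\lesssim r\Gamma/q,\qquad|v|\lesssim\delta r^mq^{-3}.
\]
Hence $|j_u|\lesssim\delta^2q^{-7}$, so these bounds hold on the whole interval. With $D=\sup|d\log u|$ we get in the same way $|dv|\lesssim\delta r^mq^{-3}(1+D)$ and $|dj_u|\lesssim\delta^2q^{-7}(1+D)$. By \eqref{pol}, $D\le2$ and
\[
\arg u=\varphi+O(\delta),\qquad d\log u=\theta_0(s)\,d\ell+i\,d\varphi+O(\delta),\qquad0<\theta_0(s)\le1 .
\]
Let $w_0(s)=\exp(\gamma\int_s^\sigma\beta_+)\approx\Gamma(s)/q$. Then
\[
v(\sigma)=w_0(-\sigma)v(-\sigma)+\delta\int w_0u^m\,ds-\gamma\int w_0|v|^2v\,ds .
\]
The integrand of the middle term has argument $m\varphi+O(\delta)$, so this term has modulus $\gtrsim\delta r^m/q$. The other two terms and their variations are $\lesssim\delta r^mq^{-1/2}$. Therefore
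\[
|v(\sigma)|\gtrsim\delta r^m/q,\quad\arg v(\sigma)=m\varphi+O(q^{1/2}),\quad d\log v(\sigma)=m(\theta_1d\ell+i\,d\varphi)+O(q^{1/2}),
\]
where $\theta_1\in(0,1]$ is a weighted mean of $\theta_0$. Also $|u(\sigma)|,|du(\sigma)|\lesssim r$.

On $[\sigma,\pi-\sigma]$ we have $\beta_+\ge(A/2)\sin\sigma$ and $\beta_-\le0$. As long as $|j_v|\le1$, the modulus $|v|$ increases whenever it is below a fixed constant $c_0>0$. Since $|v|\le R$, this gives $|v(s')|\lesssim|v(s)|$ for $s'\le s$. By \eqref{lin},
\[
|u|\lesssim M(s):=r\Gamma(s)/q+\delta|v(s)|^k,\qquad
|j_v|\lesssim\frac{\delta M^m}{|v|}\lesssim\frac{\delta r^m}{|v(\sigma)|}+\delta^{1+m}|v|\lesssim q .
\]
So these bounds, too, hold throughout. With $D=\sup|d\log v|$ we get $|du|\lesssim(1+D)M$ and $|dj_v|\lesssim q(1+D)$. By \eqref{pol}, $D\le4$, and both $\arg v$ and $\operatorname{Im}d\log v$ change by $O(q)$. Up to $O(q)$, the quantity $\operatorname{Re}d\log v$ is multiplied by $\theta_2=\exp(-2\gamma\int|v|^2ds)$. We put $\theta=m\theta_1\theta_2$.

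The linear gain of $v$ on this interval is $\approx Kq^2/\delta$, and $|v(\sigma)|Kq^2/\delta\gtrsim Kqr^m$. Thus \eqref{pol} gives $r_1^{-2}\lesssim(Kqr^m)^{-2}+1$. Also $R\ge r_1\gtrsim\theta_2^{1/2}Kqr^m$, which bounds $\theta$. Finally,
\[
M(\pi-\sigma)=\delta\big(r/(Kq^2)+r_1^k\big)\lesssim\delta r_1^k,
\]
because $r_1^k\gtrsim\min(1,(Kq)^kr^2)$ and $r\ge q^{-4}K^{-1-k}$. This gives the bounds on $\zeta_1$ and $d\zeta_1$.
\end{proof}

In terms of $Z=K^{1+k}r$, the first inequality of the lemma reads
\begin{equation}\label{Z}
Z_1\gtrsim\min(K^{1+m},qZ^m).
\end{equation}
Let $E=E_2$, which lies in the section of $P$, and let $E^*=E\cap\{r\ge q\}$. By \eqref{Z}, half a period takes $E$ into $E_1$, and a full period takes $r$ to a value $\gtrsim\min(1,q^{-2}r)$. Hence $E$ and $E^*$ are mapped into their interiors. Moreover, $E$ is mapped into $E^*$ after $n_0$ periods, where $n_0$ does not depend on $T$, because $\log K/\log(1/q)$ is bounded. Over a full period,
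\begin{equation}\label{full}
\varphi\mapsto2\varphi,\qquad(d\varphi,d\ell,d\zeta)\mapsto(2\,d\varphi,\ \theta\,d\ell,\ 0),\qquad0\le\theta\le2,
\end{equation}
with errors below $q^{1/3}$, and on $E^*$ we may take $\theta=0$. For large $N$, all this holds for $P$ as well as for $\bar P$.

The following standard argument will identify both solenoids.

\begin{lemma}\label{sol}
Let $\mathcal D$ be a compact convex body and $J=[-\log2,\log2]$. Let $f$ be a $C^1$ embedding defined on $S^1\times J\times\mathcal D$ by
\[
f(\varphi,l,z)=(2\varphi+e_1,\ 2l+e_2,\ e_3),\qquad e_3\in\inte\mathcal D .
\]
Suppose that $e_1$, $e_2$ and the derivatives of $e_1,e_2,e_3$ are bounded by a small enough $\epsilon$. Then the maximal invariant set is hyperbolic and conjugate to the dyadic solenoid. Its local stable manifolds are graphs over all of $\mathcal D$, with slope at most $C\epsilon$. The same holds if the factor $J$ is absent.
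\end{lemma}

\begin{proof}
The derivative is close to $\operatorname{diag}(2,2,0)$, so the cone criterion \cite[Cor.~6.4.8]{KH} gives hyperbolicity. Given a point $(\vartheta_n)$ of the solenoid, seek an orbit $p_n=(\vartheta_n+\psi_n,l_n,z_n)$ with $(\psi_n)$ real and bounded:
\[
\psi_n=\tfrac12(\psi_{n+1}-e_1(p_n)),\qquad l_n=\tfrac12(l_{n+1}-e_2(p_n)),\qquad z_{n+1}=e_3(p_n).
\]
The right-hand sides define a contraction in the supremum norm. Its fixed point is a uniform limit of iterates, so each $p_n$ depends continuously on $(\vartheta_n)$. Conversely, a complete orbit determines $\psi_n=-\sum_{j\ge0}2^{-j-1}e_1(p_{n+j})$, and hence $(\vartheta_n)$. This is the conjugacy. The same contraction for $n\ge0$, with $z_0$ prescribed, gives the local stable manifolds. Changing $z_0$ changes $\psi_0$ and $l_0$ by at most $C\epsilon$ times as much.
\end{proof}

Apply Lemma~\ref{sol} to $E^*$, without the factor $J$ and with $z=(\ell,\zeta)$. This gives the attractor $\Lambda$, whose basin contains $E$. The stable manifolds are transverse to the forward invariant cone $d\varphi\ge\max(|d\ell|,|d\zeta|)$ on $E^*$. Their tangent hyperplanes vary continuously over the basin. So they are the kernels of a continuous unit 1-form $\Theta$ on the basin, which is positive on the nonzero vectors whose iterates enter this cone.

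We next show that an orbit can avoid $E$ only by being very small.

\begin{lemma}\label{alt}
A solution of \eqref{amp} that is bounded on $\mathbb R$ either passes through $\inte E$ or satisfies $|a|\le q^{-8}K^{-2}$ and $|b|\le q^{-12}K^{-3}$ for all $s$.
\end{lemma}

\begin{proof}
Such a solution has $|a|,|b|<R/2$. Let $M=\sup_s\max(|a|^{1/2},|b|^{1/3})$, and suppose that $KM\ge q^{-4}$. In either form of \eqref{half}, $|u|\le M^{1+k}$ and $|v|\le M^{1+m}$. Choose the form, and shift time by whole periods, so that $|u(s_*)|\ge M^{1+k}/2$ for some $s_*\in[-\pi+\sigma,\pi+\sigma]$. The force on $u$ is at most $f=\delta M^{2+k}$. Let $r=|u(-\sigma)|$.

On $[-\pi+\sigma,-\sigma]$ the oscillator $u$ is active, and $|u|$ increases whenever $f\le|u|\le c_0$. So $|u|\lesssim r+f$ there. On $[-\sigma,\pi+\sigma]$ its forward linear propagator is $\lesssim1/q$, so $|u|\lesssim(r+f)/q$. Taking $s=s_*$ and using $f\lesssim\delta M^{1+k}$, we obtain $r\gtrsim qM^{1+k}$. In particular $f\lesssim r$.

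The oscillator $v$ is damped on $[-\pi+\sigma,-\sigma]$. By \eqref{lin},
\[
|v(-\sigma)|\lesssim\delta\big(M^{1+m}/(Kq^2)+r^m\big)\lesssim\delta r^m,
\]
since $r^m\gtrsim q^2M^{2+m}$ and $KM\ge q^{-4}$. Thus $\zeta=O(q^{1/2})$ and $Z\gtrsim q(KM)^{1+k}\ge q^{-7}$. If $m=2$, the state is in $\inte E$. If $m=1$, Lemma~\ref{step} and \eqref{Z} place it there half a period later.
\end{proof}

To describe small solutions, put $G_\pm(s)=\gamma\int_{\pi/2}^s\beta_\pm$ on $[\pi/2,5\pi/2]$. Let
\[
I_1=\int e^{G_--G_+}ds\approx e^{2\lambda},\qquad I_2=\int e^{2G_+-G_-}ds\approx e^{3\lambda},
\]
with integrals over this interval. Let $k_1\approx e^{2\lambda(\cos s-1)}$ and $k_2\approx e^{-3\lambda(\cos s+1)}$ be the two integrands, normalized to have integral one. In the variables
\[
z=\delta^2I_1I_2e^{-G_+}a,\qquad w=\delta^3I_1^2I_2e^{-G_-}b,
\]
equations \eqref{amp} become
\begin{equation}\label{zw}
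z'=k_1w-\gamma|a|^2z,\qquad w'=k_2z^2-\gamma|b|^2w,
\end{equation}
where $|a|\lesssim|z|/K^2$ and $|b|\lesssim|w|/K^3$. Put $\rho=e^{G_\pm(5\pi/2)}=e^{hT/2}$. Near $O$ we label a state on the section $s=\pi-\sigma$ by
\[
X=\rho z(\pi/2),\qquad Y=\rho\,(z(\pi/2)-w(\pi/2)),
\]
computed along the solution of \eqref{amp} through it. Let $\Pi=\{|X|,|Y|\le q^{-20}\}$ and $W=\{|X|,|Y|<q^{-13}\}$.

\begin{lemma}\label{hen}
(a) On $\Pi$, the maps $\bar P^{\pm1}$ are within $q^{100}$ of $F_\rho^{\pm1}$ in $C^1$, where
\[
F_\rho(X,Y)=(X^2+2\rho X-\rho Y,\ \rho X).
\]
(b) The small solutions of Lemma~\ref{alt} meet the section in $W$.

\noindent(c) Points of $\Pi$ with $|X|\ge q^{-6}$ and $|Y|\le|X|$ lie in $E$. At such points $\Theta$ is positive on every vector with $dX=iX$ and $|dY|\le|dX|$.
\end{lemma}

\begin{proof}
(a) We have $k_1\lesssim1/K$ on the first half of $[\pi/2,5\pi/2]$, and $k_2\lesssim1/K$ on the second. If these pieces and the cubic terms are neglected, the first half acts by $w\mapsto w+z^2$ and the second by $z\mapsto z+w$. Starting from $\Pi$, in either direction of time, these shears keep $|z|,|w|\lesssim q^{-40}$.

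To bound the error, use the variables $z$ and $w-z^2\int_{\pi/2}^sk_2$ on the first half, and $z-w\int_{3\pi/2}^sk_1$ and $w$ on the second. The right-hand sides of \eqref{zw}, with their first derivatives, then become $O(K^{-1}q^{-200})$. By Gronwall's inequality, the total $C^1$ error is $O(K^{-1}q^{-300})$. At the end of the period both variables are multiplied by $\rho$. The resulting map $(z,w)\mapsto\rho(z+w+z^2,\,w+z^2)$ is $F_\rho$ in the coordinates $X,Y$.

(b) For these solutions the cubic terms are negligible. Integrating $a$ backward from $s=\pi$, and $b$ forward from $s=0$, we get
\[
|a(\pi/2)|\lesssim e^{-\lambda}\sup|a|+\delta\sup|b|,\qquad|b(\pi/2)|\lesssim e^{-\lambda}\sup|b|+\delta\sup|a|^2 .
\]
At $s=\pi/2$ we have $|z|\approx K^2e^\lambda|a|$ and $|w|\approx K^3e^\lambda|b|$. So $|z|,|w|\lesssim q^{-12}$.

(c) Let $z,w$ denote the values at $s=\pi/2$, so that $|w|\le2|z|$ and $|z|\gtrsim q^{-6}$. By the proof of (a), at $s=\pi-\sigma$ we have, with $C^1$ errors below $q^{100}$,
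\[
\log a=\log z+\log c,\qquad\zeta=\frac{q^{1/2}}{k_2(\pi-\sigma)}\Big(\frac w{z^2}+\int_{\pi/2}^{\pi-\sigma}k_2\,ds\Big),
\]
where $c\approx q/K^2$ is a positive constant. Here $k_2(\pi-\sigma)\approx q^3$ and the integral is $O(q^3)$. So $K^2|a|\gtrsim q^{-5}$ and $\zeta=O(q^{1/2})$, and the point lies in $E$. The given vector has $dz=iz$ and $|dw|\le2|z|$. Hence $d\varphi=1+O(q)$ and $d\ell,d\zeta=O(q)$. Since $n_0$ does not depend on $T$, applying \eqref{full} $n_0$ times puts the vector in the cone over $E^*$.
\end{proof}

For large $N$, part (a) also holds for $P$, with error $2q^{100}$. We can now prove the theorem.

\begin{proof}[Proof of (i)]
By Lemmas~\ref{alt} and~\ref{hen}(b), the compact set $\bigcap_n\bar P^n(B)$ is covered by $W$ and the increasing open sets $\bar P^{-n}(\inte E)$. So there are $n_1,n_2$ such that each $p\in B$ satisfies
\[
\bar P^{n_1}(p)\in W\qquad\text{or}\qquad\bar P^{n_1+n_2}(p)\in\inte E .
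\]
By compactness, this alternative and the inclusion $\bar P(B)\subset\inte B$ persist for $P$ when $N$ is large. Every orbit enters $B$ by Lemma~\ref{diss}. If it never enters $E$, it therefore stays in $W$ from some time on. Between the sections its amplitudes are then $O(q^{-26}K^{-2})$, so $\|p\|\le e^{-\alpha T}$.

For the last claim, let $p(0)\in B$ and $|a(0)|^2\ge e^{-\kappa T}/4$. On $[0,\pi-\sigma]$, relation \eqref{pol} gives $|a|^{-2}\lesssim\Gamma^2/\delta+1$. The relative force thus stays $O(\delta^{1/2})$, which justifies this estimate. At $s=\pi-\sigma$ we obtain $|a|\gtrsim1$, while \eqref{lin} gives $|b|\lesssim\delta$. The state lies in $\inte E$, and by compactness the same holds for \eqref{sys}.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\mathcal K$ be the set of states on the section whose whole future satisfies $\|p\|\le e^{-\alpha T}$. It is compact, and $P(\mathcal K)\subset\mathcal K$. The divergence of \eqref{sys} is $2h-x^2-y^2$. So for $h\ge e^{-2\alpha T}$ the Jacobian of $P$ exceeds one on $\mathcal K$, and $\mathcal K$ has measure zero. By (i), the complement of the basin is $\bigcup_nP^{-n}(\mathcal K)$, which also has measure zero. The basin is open, and hence also dense. For $h<0$, all eigenvalues of $D\bar P(O)$ equal $\rho<1$, so $O$ is a sink of $P$ for large $N$.
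\end{proof}

\begin{proof}[Proof of (iii)]
The number $\mu=e^{-|h|T/2}$ is small if $C_0$ is large. For $h<0$, put $f=P$ and $(\tilde X,\tilde Y)=(X,Y)$. For $h>0$, put $f=P^{-1}$ and $(\tilde X,\tilde Y)=(Y,X)/\rho^3$. Direct substitution shows that $F_\rho^{-1}$ becomes $F_{1/\rho}$ in these coordinates. So in both cases $f$ is within $q^{99}$ of $F_\mu$ in $C^1$, and $q^{99}$ is much smaller than $\mu$.

Along a complete orbit in $W$, the supremum $S$ of $|\tilde X|$ satisfies $S^2\le(1+2\mu+\mu^2)S+2q^{99}$. Such an orbit therefore lies in $\{|\tilde X|\le2,\ |\tilde Y|\le1\}$. The part $|\tilde X|\le1/2$ of this set is mapped into the part $|\tilde X|\le1/3$, where $f$ is a contraction with fixed point $O$. On the annular part $1/2\le|\tilde X|\le2$, the map $f$ takes $\log\tilde X$ to $2\log\tilde X$, with $C^1$ error at most $C\mu$. The derivatives of the new $\tilde Y$ are also at most $C\mu$. Lemma~\ref{sol} gives a hyperbolic solenoid $\Sigma$ there, with two-dimensional stable and unstable manifolds.

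The chain recurrent set is invariant and lies in $B$. It meets the basin of an attractor, or of a repeller, only in the attractor or repeller itself. So a chain recurrent orbit outside $\Lambda$ avoids $E$, and lies entirely in $W$ by the proof of (i). If it is not $O$, it stays in the annular part and belongs to $\Sigma$. Conversely, periodic points are dense in each of the three sets. Hyperbolicity of the chain recurrent set is equivalent to Axiom~A with no cycles \cite{Rob}.
\end{proof}

For the remaining parts, take a point of $\Pi$ with $|X|\ge1/2$ and $|Y|\le|X|$, and a vector with $|dY|\le|dX|$. By Lemma~\ref{hen}(a), their images under $P$ satisfy
\begin{equation}\label{esc}
\begin{aligned}
|X_1-X^2|&\le4\rho|X|,&|Y_1|&\le2\rho|X|,\\
|dX_1-2X\,dX|&\le4\rho|dX|,&|dY_1|&\le2\rho|dX| .
\end{aligned}
\end{equation}
The second line holds at every point of $\Pi$.

\begin{proof}[Proof of (iv)]
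Now $\rho$ is small and $O$ is a sink. Unstable manifolds of $\Lambda$ lie in $\Lambda$. An orbit with both limit sets in $\Sigma$ lies in $\Sigma$, by the proof of (iii). So only orbits from $\Sigma$ to $\Lambda$ need to be checked.

In its distant past, such an orbit lies in the annular part, with $|Y|\le|X|$, and the tangent plane of its unstable manifold satisfies $|dY|\le|dX|$. The orbit never enters $\{|X|\le1/2,\ |Y|\le1\}$, which is attracted to $O$. By \eqref{esc}, both inequalities therefore persist while it stays in $\Pi$. It must leave the annular part, and after that $|X|$ grows by a factor of at least $3/2$ at each step. So it reaches a point with $q^{-6}\le|X|\le2q^{-12}$. The tangent plane there is a graph over the $X$-plane, so it contains a vector with $dX=iX$. By Lemma~\ref{hen}(c), this vector is not tangent to the stable manifold, which has codimension one. This proves strong transversality.

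To apply \cite{RR}, extend the embedding $P|_B$ to a diffeomorphism $\hat P$ of $S^4$, using the disc theorem \cite{Pal}. Its inverse maps the disc $\mathcal D=S^4\setminus\inte B$ into $\inte\mathcal D$. Compose this inverse with a diffeomorphism supported in $\inte\mathcal D$ that acts on $\hat P^{-1}(\mathcal D)$ as a homothety with a very small ratio. The new $\hat P$ still equals $P$ on $B$, and its inverse is a contraction of $\mathcal D$. This adds only one hyperbolic source, so Axiom~A and strong transversality hold on $S^4$. A map $Q$ close to $P$ can be glued to $\hat P$ by a cutoff supported in $B$ and equal to one near $P(B)$. The resulting conjugacy, restricted to $P(B)$, is $\Psi$.
\end{proof}

\begin{proof}[Proof of (v)]
Now $\rho$ is large. By Lemma~\ref{sol} applied to $P^{-1}$, a local unstable manifold of $\Sigma$ is a graph over $|X|\le\rho^3$, with $\rho^3/2\le|Y|\le2\rho^3$ and $|dY|\le|dX|$. Let $\Delta$ be its part over $|X|\le\rho^{3/2}$. Write $X_j,Y_j$ for the coordinates of the $j$-th iterate, as functions on $\Delta$.

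By Lemma~\ref{hen}(a), $\rho^4/4\le|X_1|\le4\rho^4$ and $|Y_1|\le|X_1|$ on $\Delta$. By \eqref{esc}, for $j\ge1$ and while the iterates stay in $\Pi$,
\[
|X_j|^2/2\le|X_{j+1}|\le2|X_j|^2,\qquad|Y_{j+1}|\le|X_{j+1}| .
\]
By induction, $2\max|X_j|\le(\min|X_j|/2)^{3/2}$. At the first $n$ with $\min|X_n|\ge q^{-6}$, we thus have $\max|X_n|\le q^{-18}$. Lemma~\ref{hen}(c) applies on all of $P^n(\Delta)$. In particular, $\Delta$ lies in the basin of $\Lambda$.

At points of $\partial\Delta$, for vectors tangent to $\Delta$, the second line of \eqref{esc} gives inductively
\[
|dX_{j+1}-2X_j\,dX_j|\le|X_j||dX_j|,\qquad|dY_{j+1}|\le|dX_{j+1}|\qquad(0\le j<n).
\]
Along $\partial\Delta$, the real-linear map $dX_0\mapsto dX_n$ is therefore homotopic, through invertible maps, to multiplication by $X_0X_1\cdots X_{n-1}$. The functions $X_1,\dots,X_n$ have no zeros on $\Delta$, while $X_0$ winds once along $\partial\Delta$. So the vector field along $\partial\Delta$ defined by $dX_n=iX_n$ has winding number $-1$.

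By Lemma~\ref{hen}(c), $\Theta$ is positive on this field. The restriction of $\Theta$ to $\Delta$ thus has nonzero winding number along the boundary, and it must vanish at an interior point. At that point $\Delta$ is tangent to a stable manifold of $\Lambda$. The argument used only estimates that persist under $C^1$-small perturbation of $P$ on $B$.
\end{proof}

The theorem separates two properties that one might expect to go together. On the negative side of the gap, the whole phase portrait is robust, but chaos coexists with rest. On the positive side, almost every initial state leads to the same chaos, but some transient orbits are robustly nontransverse. In that case the time averages of almost every solution in $\mathbb R^4$ are given by the Sinai--Ruelle--Bowen measure of $\Lambda$ \cite{Bow}. By \eqref{full}, their largest Lyapunov exponent is $T^{-1}\log2$ up to an exponentially small error, as estimated in \cite{K}.

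The result is asymptotic. We give no explicit value of $N_0$, and we make no claim about the particular parameters studied in \cite{K,W}. Some gap in (iii) is unavoidable, since $O$ changes from a sink to a source as $h$ grows. The original value $h=0$ lies in this gap. There, part (i) and Lemma~\ref{hen} reduce all other long-time behavior to a small perturbation of the volume-preserving H\'enon map $F_1$. Whether the solenoid attracts almost every orbit at $h=0$ remains open.

\end{document}
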